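\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\tr}{{\rm tr}\,}

\title{Neutrino masses and the $b\to s\gamma$ bound on the charged Higgs
boson with bilinear R-parity violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical scans have suggested that bilinear R-parity violation (BRpV) lowers
the $b\to s\gamma$ limit on the charged Higgs mass by about 100 GeV. I treat the
problem analytically, to all orders in the Higgs--slepton mixing. Taken alone,
$b\to s\gamma$ sets no limit above $M_W$, even for decoupled squarks and zero
tree-level neutrino mass. However, the departure of the amplitude from its MSSM
value is bounded by the square root of the one-loop neutrino mass. For real
parameters and gaugino masses of equal sign, this inequality holds for three
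generations and any doublet scalar spectrum, and it is optimal within a factor of
two. For heavy squarks, gauginos up to a TeV, $\tan\beta\ge2$, $h_b\lesssim1$ and
a loop mass below 0.1 eV it gives $m_{H^\pm}>645$ GeV, against the present
670 GeV of the type II two-doublet model. A 200 GeV charged Higgs boson then needs
a neutrino mass cancellation to one part in 3000, or gauginos above
$3\times10^6$ GeV.
\end{abstract}

\section{Introduction}

The aim of this paper is to find how far BRpV can move the limit that
$B(b\to s\gamma)$ places on the charged Higgs mass. The question was raised by
D\'\i az, Torrente-Lujan and Valle \cite{DTV,Talk}, who scanned a model with one
bilinear term in the tau sector. For heavy squarks the MSSM limit of 440 GeV
dropped to 340--370 GeV, or from 320 GeV to 200--250 GeV once a theoretical error
was allowed. The effect persisted for tree-level neutrino masses down to 100 eV.
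Smaller masses were left open in Ref.~\cite{Talk}, because radiative corrections
could matter there.

I replace the scan by two inequalities. The first, Eq.~(\ref{sharp}), is the best
constraint that $b\to s\gamma$ alone puts on the range of the charged scalar
masses. It leaves room to remove the Higgs limit altogether. The second,
Eq.~(\ref{main}), is the main result. It ties any relaxation of the limit to the
radiative neutrino mass, and contains no slepton doublet mass and no soft mixing
parameter. Its origin is that both quantities are integrals over the same
Higgs--slepton propagator, one linear and the other quadratic.

\section{Flavour violation and BRpV}

As in Refs.~\cite{DTV,Talk}, I take real parameters and minimal flavour violation
in the quark sector, neglect gluino and neutralino penguins, and set $m_s=0$.
Electroweak effects are kept to one loop. Squarks are decoupled unless stated
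otherwise, so the new penguins contain a top quark and a charged scalar.

Several ingredients are known. With three or more Higgs doublets the two-doublet
limit can be evaded, and different charged scalars can cancel each other
\cite{Grossman,3HDM}. Kong and Vaidya \cite{KV} gave the mass-eigenstate amplitude
for general R-parity violation. They identified the contribution of
Higgs--slepton mixing times a trilinear coupling, used it to bound products of
couplings, and stressed the competing bounds from neutrino masses. The
sneutrino--neutralino loop for the neutrino mass is due to Grossman and Haber
\cite{GH}. It was computed to second order in the soft bilinears in
Refs.~\cite{DL,GR}, and Ref.~\cite{GR} analysed the cancellation among the three
neutral Higgs bosons that suppresses it at large $\tan\beta$. To my knowledge, no
spectrum-independent relation between this loop and $b\to s\gamma$ has been given.

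\section{The experimental limit}

For $E_\gamma>1.6$ GeV the measured branching ratio is
$(3.49\pm0.19)\times10^{-4}$. The recent NNLO analysis \cite{Misiak} gives
\begin{equation}
10^4\,B(\bar B\to X_s\gamma)=(3.54\pm0.14)-8.51\,\Delta C_7-2.16\,\Delta C_8 ,
\label{BR}
\end{equation}
to first order in the new contributions to the Wilson coefficients at 160 GeV.
For the type II two-doublet model it finds $m_{H^\pm}>670$ GeV at 95\% CL, the
limit being set at large $\tan\beta$.

Rounding $2.16/8.51$ to $1/4$, the rate depends on
\begin{equation}
\A=-\Delta C_7-\tfrac14\Delta C_8 .
\end{equation}
I call $\A_0$ the value of the one-loop amplitude in the type II model at 670 GeV
and large $\tan\beta$. Points with $\A>\A_0$ are excluded, and points with
$0\le\A\le\A_0$ are allowed. With this calibration, QCD corrections to the
matching affect only the shift of the limit away from 670 GeV. The numerical
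inputs are $m_t=163$, $M_Z=91.19$, $M_W=80.4$ and $v=246$, all in GeV.

\section{The BRpV model}

The bilinear part of the superpotential is
\begin{equation}
W=\varepsilon_{ab}\Big(-\mu\widehat H_1^a+\sum_{i=e,\mu,\tau}
\epsilon_i\widehat L_i^a\Big)\widehat H_2^b ,\qquad
\mu'^2=\mu^2+\sum_i\epsilon_i^2 .
\end{equation}
Only $H_1$ couples to down quarks. The model of Refs.~\cite{DTV,Talk} keeps just
$\epsilon_\tau\equiv\epsilon_3$, and I call it the one-generation model. The
fields $H_1$, $H_2$, $\tilde\nu_i$ have vevs $v_1$, $v_2$, $v_i$, and I define
\begin{equation}
v_d^2=v_1^2+\sum_iv_i^2,\qquad \tan\beta=\frac{v_2}{v_d}\ge1,\qquad
\cos\xi=\frac{v_1}{v_d},\qquad t=\frac{\tan\xi}{\sin\beta}.
\end{equation}
The ratio called $\tan\beta$ in Ref.~\cite{Talk} is $v_2/v_1$. The bottom Yukawa
coupling is $h_b=\sqrt2m_b/v_1$, with
\begin{equation}
(v/v_1)^2=\sec^2\beta+t^2\tan^2\beta ,
\label{vv1}
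\end{equation}
so that $h_b\lesssim1$ corresponds to $v/v_1\le65$.

Let $v'$ be the part of $(v_1,v_i)$ orthogonal to $(\mu,-\epsilon_i)$. It
generates the tree-level neutrino mass and must be small, so I drop it from
couplings and loops. This does not make $\xi$ small: at $v'=0$ one has
$\tan\xi=|\vec\epsilon\,|/|\mu|$.

\subsection{Scalar masses}

Collect $H_2$ and the conjugates of $H_1$ and $\tilde L_i$ into a five-component
vector $\Phi$ of doublets, and let $\eta={\rm diag}(1,-1,-1,-1,-1)$. Then
\begin{equation}
V=\Phi^\dagger m^2\Phi+\frac{g'^2}{8}(\Phi^\dagger\eta\Phi)^2
+\frac{g^2}{8}\sum_a(\Phi^\dagger\eta\sigma^a\Phi)^2+\delta\lambda\,|H_2|^4 .
\end{equation}
Here $m^2$ is any real symmetric matrix, and $\delta\lambda\ge0$ stands for the
top--stop correction that raises the light Higgs mass.

Let $e_1,e_2$ be the unit vectors along $H_1,H_2$, and $e_d$ the unit vector along
$(v_1,v_i)$. The vacuum direction and the Higgs direction are
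\begin{equation}
\hat v=\sin\beta\,e_2+\cos\beta\,e_d,\qquad H=\cos\beta\,e_2-\sin\beta\,e_d .
\end{equation}
The three directions orthogonal to both are the slepton doublets $L$, which have
no vev. One of them, $n$, is defined by $e_1=\cos\xi\,e_d+\sin\xi\,n$. I also use
\begin{equation}
c=-\cos2\beta\ge0,\qquad u=\eta\hat v=c\,\hat v+\sin2\beta\,H .
\end{equation}

Expanding $V$ to second order gives the CP-odd, CP-even and charged doublet mass
matrices
\begin{align}
\M&=m^2+\tfrac12cM_Z^2\,\eta+\delta\lambda\,v_2^2\,e_2e_2^T ,\nonumber\\
\M_{\rm even}&=\M+M_Z^2\,uu^T+2\delta\lambda\,v_2^2\,e_2e_2^T ,\label{masses}\\
\M_D&=\M+M_W^2\,(uu^T-c\,\eta).\nonumber
\end{align}
The minimization conditions are $\M\hat v=0$, and stability requires $\M>0$ on
the space orthogonal to $\hat v$. On that space, using $H^T\eta H=-c$,
\begin{equation}
\M_D=\M+a+(M_W^2-a)\,HH^T,\qquad a=cM_W^2\in[0,M_W^2].
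\label{shift}
\end{equation}
The full matrix $\M_\pm$ of the physical charged scalars also contains the
right-handed sleptons. They mix with the doublets only through lepton Yukawa
couplings and the corresponding $A$ terms.

\subsection{Neutrino masses}

Gauginos couple to neutrinos through
$-(g\widetilde W^3-g'\widetilde B)\nu_i\tilde\nu_i^*/\sqrt2$. Their exchange at
Euclidean momentum $p^2=s$ gives the kernel
\begin{equation}
K(s)=\frac{g^2M_2}{s+M_2^2}+\frac{g'^2M_1}{s+M_1^2},\qquad
K(0)\equiv\frac{4M_Z^2}{v^2\,\overline M}.
\end{equation}
I take $M_1,M_2>0$, so that $\overline M$ lies between them. I neglect
gaugino--higgsino mixing, which corrects $K$ at relative order $M_Z^2/M_j^2$ and
$M_Z^2\sin2\beta/(\mu'M_j)$.

The neutrino mass matrix is $-\frac12K$ folded with
$\langle\tilde\nu_i^*\tilde\nu_j^*\rangle$. The vev and the fluctuations give,
respectively,
\begin{equation}
m^{\rm tree}_{ij}=-\tfrac14K(0)\,v'_iv'_j,\qquad
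m^{\rm loop}_{ij}=\frac1{64\pi^2}\int_0^\infty\! s\,ds\,K(s)
\left[\frac1{s+\M}-\frac1{s+\M_{\rm even}}\right]_{ij},
\label{mnu}
\end{equation}
where $i,j$ run over $L$. The second expression is the loop of Ref.~\cite{GH},
with no expansion in the mixing. It is a positive semidefinite matrix, and I
denote the sum of its eigenvalues by
\begin{equation}
\Sigma=\tr m^{\rm loop}.
\end{equation}

Write $G^0(s)=(s+\M)^{-1}$. The $\delta\lambda$ term of $\M_{\rm even}$ is positive
semidefinite, so dropping it can only decrease the bracket in Eq.~(\ref{mnu}).
What remains is a rank-one perturbation, which can be inverted exactly:
\begin{equation}
\frac1{s+\M}-\frac1{s+\M_{\rm even}}\ \ge\
\frac{M_Z^2\,G^0uu^TG^0}{1+M_Z^2\,u^TG^0u},
\label{SM}
\end{equation}
with equality for $\delta\lambda=0$. Since $G^0\hat v=\hat v/s$, the slepton
components of $G^0u$ are $\sin2\beta\,G^0_{LH}$. Moreover $u^TG^0u\le1/s$, and
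$K(s)\ge K(0)/(1+s/M_{\min}^2)$ with $M_{\min}=\min(M_1,M_2)$. Therefore
\begin{equation}
\Sigma\ge\frac{M_Z^4\sin^22\beta}{16\pi^2v^2\,\overline M}
\int_0^\infty\! ds\,\frac{|G^0_{LH}(s)|^2}{U(s)},\qquad
U(s)=\Big(\frac1s+\frac{M_Z^2}{s^2}\Big)\Big(1+\frac{s}{M_{\min}^2}\Big).
\label{Sigma}
\end{equation}
The factor $\sin^22\beta$ expresses the Higgs cancellation of Ref.~\cite{GR}.

\section{Charged scalar masses and the $b\to s\gamma$ amplitude}

The top quark couples to $e_2$ and the bottom quark to $e_1$. With the Goldstone
direction removed, these vectors become $\cos\beta\,H$ and
$-\sin\beta\cos\xi\,(H-tn)$. An eigenstate $\psi_k$ of $\M_\pm$, of mass $m_k$,
thus has the normalized couplings
\begin{equation}
Y_k=\cot\beta\;H\cdot\psi_k,\qquad X_k=\tan\beta\;(H-tn)\cdot\psi_k .
\end{equation}
The standard one-loop result \cite{CDGG,DTV}, with $y_k=m_k^2/m_t^2$, is
$\Delta C_j=-\sum_k[X_kY_kf_j(y_k)+Y_k^2g_j(y_k)]$, where
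\begin{gather}
f_7=\frac{5-3y}{12(1-y)^2}+\frac{y(3-2y)\ln y}{6(1-y)^3},\qquad
f_8=\frac{1-3y}{4(1-y)^2}-\frac{y^2\ln y}{2(1-y)^3},\nonumber\\
g_j=\frac{f_j(y)-f_j(1)}{2(1-y)} .
\end{gather}
The combinations entering $\A$ are $f=f_7+f_8/4$ and $g=g_7+g_8/4$, which I
regard as functions of the mass. Explicitly,
\begin{equation}
f(m)=\frac{23-21y}{48(y-1)^2}+\frac{y(11y-12)\ln y}{24(y-1)^3}.
\label{f}
\end{equation}
The values needed below are in Table~\ref{tabf}. In particular $\A_0=0.0588$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccccc}
$m$ (GeV)&100&150&200&300&490&600&645&670&800\\ \hline
$f(m)$&.3121&.2494&.2037&.1437&.0858&.0674&.0617&.0588&.0468
\end{tabular}
\caption{The loop function of Eq.~(\ref{f}).}
\label{tabf}
\end{table}

The function $f$ is regular at $y=1$, bounded at $y=0$ and vanishes at infinity.
Its only singularity is the cut of the logarithm. Cauchy's theorem then gives,
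with $x=s/m_t^2$,
\begin{equation}
f(m)=\int_0^\infty\!\frac{\rho\,ds}{s+m^2},\qquad
g(m)=\int_0^\infty\!\frac{\rho\,ds}{2(1+x)(s+m^2)},\qquad
\rho=\frac{x(12+11x)}{24(1+x)^3}.
\end{equation}
Both functions are positive and decreasing. The sum over eigenstates can now be
done in terms of $G(s)=(s+\M_\pm)^{-1}$:
\begin{equation}
\A=\int_0^\infty\! ds\,\rho\left[\Big(1+\frac{\cot^2\beta}{2(1+x)}\Big)G_{HH}(s)
-t\,G_{nH}(s)\right].
\label{amp}
\end{equation}
Without mixing, $G_{HH}=1/(s+m^2)$ and $G_{nH}=0$. This gives the type II amplitude
\begin{equation}
\A_{II}(m)=f(m)+\cot^2\beta\,g(m).
\end{equation}
Mixing has two effects. It spreads $G_{HH}$ over several states, some of which
may be heavy, as noted in Refs.~\cite{DTV,Talk}. It also produces the term in
$t$, which is of the kind studied in Ref.~\cite{KV} and can have either sign.

\section{Results}

\subsection{The limit from $b\to s\gamma$ alone}

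Let all charged scalar masses lie between $m_{\min}$ and $m_{\max}$, and put
$\sigma=\sqrt{1+t^2}$. The matrix whose eigenvalues are the $f(m_k)$ can be
written as
\[
f(m_{\max})+[f(m_{\min})-f(m_{\max})]\,P,\qquad 0\le P\le1 .
\]
The symmetric part $S$ of $H(H-tn)^T$ has eigenvalues $(1\pm\sigma)/2$ and zero,
so $(H-tn)^TPH=\tr PS\ge(1-\sigma)/2$. The term in $g$ is positive. Hence every
allowed point obeys
\begin{equation}
(\sigma+1)\,f(m_{\max})-(\sigma-1)\,f(m_{\min})\ \le\ 2\A\ \le\ 2\A_0 .
\label{sharp}
\end{equation}
The first inequality becomes an equality as $\cot\beta\to0$, if the eigenvectors
of $S$ with negative and positive eigenvalue have masses $m_{\min}$ and
$m_{\max}$. For $t=0$ only the heaviest scalar is required to lie above 670 GeV.
For large $t$ even that requirement is lost.

This freedom is already present in the one-generation model with $v'=0$ and the
right stau decoupled. Let the lighter state be $\cos\theta\,H+\sin\theta\,n$, with
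mass $m_1$, and let the other have mass $m_2$. Then
\begin{equation}
\A=f(m_2)+\cos\theta\,(\cos\theta-t\sin\theta)\,[f(m_1)-f(m_2)]
+\cot^2\beta\,[\cos^2\theta\,g(m_1)+\sin^2\theta\,g(m_2)] .
\label{two}
\end{equation}

Five of the six entries of $m^2$ contain the free soft parameters $m_{H_1}^2$,
$m_{H_2}^2$, $M_{L_3}^2$, $B$ and $B_2$ of Ref.~\cite{DTV}. The sixth, between
$H_1$ and $\tilde L_3$, is $-\mu\epsilon_3=-\mu'^2\sin\xi\cos\xi$. The
$\tilde L_3$ direction is $-\sin\xi\,e_d+\cos\xi\,n$. Evaluating this entry of
$\M_D$ both from Eq.~(\ref{masses}) and from the eigenstates gives
\begin{equation}
\mu'^2+(M_W^2+m_1^2)\cos^2\beta=\frac{m_2^2-m_1^2}{t}\,
(\sin\theta+t\cos\theta)(t\sin^2\beta\sin\theta-\cos\theta).
\label{real}
\end{equation}
A spectrum is realized whenever this equation has a solution $\mu'^2>0$. By
Eq.~(\ref{shift}), the neutral scalars are stable if $m_1>M_W$.

Now take any $M_W<m_1<m_2$ and any $0<\theta<\pi/2$. Equation~(\ref{two}) is linear
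in $t$, so there is a value of $t$ with $\A=0$. As $\tan\beta$ grows, this value
tends to a finite limit with $t\sin\theta>\cos\theta$. Equation~(\ref{real}) then
gives $\mu'^2>0$ for large enough $\tan\beta$. Thus $b\to s\gamma$ by itself
excludes no such pair of masses, whichever state is named the Higgs boson.
Table~\ref{tabex} shows that moderate couplings suffice.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|ccc}
&$m_1$&$m_2$&$\tan\theta$&$\tan\beta$&$t$&$\mu'$&$v/v_1$&$\A$\\ \hline
I&200&800&8/15&10&2&181&22&0.039\\
II&100&150&1&5&8&215&40&0.032
\end{tabular}
\caption{Two points with $\A<\A_0$ and no tree-level neutrino mass, from
Eqs.~(\ref{vv1}), (\ref{two}) and (\ref{real}). Masses are in GeV.}
\label{tabex}
\end{table}

Point I has $\mu\simeq81$, $\epsilon_3\simeq162$, $|B|\simeq364$ and
$M_{L_3}\simeq107$ GeV, inside the ranges scanned in Refs.~\cite{DTV,Talk}. Its
200 GeV state is 78\% Higgs in the rotated basis of those papers. For that
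definition of the Higgs boson the scan gave a limit of 370 GeV before theoretical
errors, with weaker data, so it missed such points. At point II both doublet
states are below the quoted 200--250 GeV.

\subsection{The limit including the neutrino mass}

I return to three generations and an arbitrary spectrum. Let $\psi$ be any charged
eigenstate, with mass $m$ and Higgs fraction $\cos^2\theta=(H\cdot\psi)^2>0$. I
will show that
\begin{equation}
\boxed{\;|\A-\A_{II}(m)|\ \le\ \omega\,
\frac{t+\kappa\,|\tan\theta|}{\sin2\beta}\;\frac{4\pi v}{M_Z^2}\,
\sqrt{J\,\overline M\,\Sigma}\;}
\label{main}
\end{equation}
where $\kappa=1+\frac12\cot^2\beta$ and
\begin{equation}
J=\frac{49}{1280}\Big(1+\frac{M_Z^2}{M_{\min}^2}\Big)
+\frac{1381}{17280}\,\frac{M_Z^2}{m_t^2}
+\frac{211}{2880}\,\frac{m_t^2}{M_{\min}^2}.
\label{J}
\end{equation}
The factor $\omega$, defined in Eq.~(\ref{omega}), equals one when lepton masses
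and left--right slepton mixing are neglected.

\paragraph{Reduction to the mixed propagator.}
Let $G_{\perp H}$ be the part of the vector $GH$ orthogonal to $H$. The $H$
component of the equation $G\psi=\psi/(s+m^2)$ reads
\[
\Big(G_{HH}-\frac1{s+m^2}\Big)\,H\cdot\psi=-\,G_{\perp H}\cdot\psi .
\]
The bracket is therefore at most $|\tan\theta|\,|G_{\perp H}|$ in modulus. Also
$|G_{nH}|\le|G_{\perp H}|$. Equation~(\ref{amp}) gives
\begin{equation}
|\A-\A_{II}(m)|\le(t+\kappa|\tan\theta|)\int_0^\infty\! ds\,\rho\,|G_{\perp H}(s)| .
\label{step1}
\end{equation}

\paragraph{From charged to neutral scalars.}
Let $G^D=(s+\M_D)^{-1}$. By Eq.~(\ref{shift}),
\begin{equation}
G^D_{LH}(s)=\frac{G^0_{LH}(s+a)}{1+(M_W^2-a)\,G^0_{HH}(s+a)},
\qquad\hbox{so}\qquad |G^D_{LH}(s)|\le|G^0_{LH}(s+a)| .
\end{equation}

Next include the right-handed sleptons, with mass matrix $\M_R\ge m_R^2$ and
left--right block $m_{LR}^2$. At $v'=0$ this block has no $H$ row, because the
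lepton Yukawa and $A$ terms are antisymmetric in the two doublets. Eliminating
the singlets adds to the $LL$ block the matrix
\[
\Pi=m_\ell m_\ell^T-m_{LR}^2\,(s+\M_R)^{-1}(m_{LR}^2)^T ,
\]
where $m_\ell$ is the lepton mass matrix. One then has
\[
G_{LH}=G^D_{LH}-G^D_{LL}\,\Pi\,G_{LH},\qquad
G_{RH}=-(s+\M_R)^{-1}(m_{LR}^2)^TG_{LH}.
\]
Let $m_D^2$ be the smallest physical eigenvalue of $\M_D$. Taking norms,
\begin{equation}
|G_{\perp H}(s)|\le\omega\,|G^0_{LH}(s+a)|,\qquad
\omega=\frac{\sqrt{1+\|m_{LR}^2\|^2/m_R^4}}
{1-(m_\tau^2+\|m_{LR}^2\|^2/m_R^2)/m_D^2},
\label{omega}
\end{equation}
provided the denominator is positive. For example, $\omega<1.01$ when
$\|m_{LR}^2\|\le m_\tau\times10$ TeV and $m_R,m_D\ge500$ GeV.

\paragraph{The Cauchy--Schwarz inequality.}
The function $U$ of Eq.~(\ref{Sigma}) is decreasing, and $a\ge0$. Hence
\begin{equation}
\left(\int_0^\infty\! ds\,\rho\,|G^0_{LH}(s+a)|\right)^2\le
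\int_0^\infty\! ds\,\rho^2\,U(s)\ \int_0^\infty\! ds\,\frac{|G^0_{LH}(s)|^2}{U(s)} .
\label{CS}
\end{equation}
The elementary integrals $\int_0^\infty\rho^2x^{-k}dx$ equal $211/2880$, $49/1280$
and $1381/17280$ for $k=0,1,2$, so the first factor is $J$. The second factor is
bounded by Eq.~(\ref{Sigma}). Combining Eqs.~(\ref{step1}), (\ref{omega}) and
(\ref{CS}) proves Eq.~(\ref{main}).

\paragraph{Numerical form.}
The bottom Yukawa coupling controls the prefactor. From Eq.~(\ref{vv1}) and the
Cauchy--Schwarz inequality,
\begin{equation}
\frac{t+\kappa|\tan\theta|}{\sin2\beta}
=\frac{t\tan\beta}{2\sin^2\beta}+\frac{\kappa|\tan\theta|\sec\beta}{2\sin\beta}
\le\frac{v}{2v_1}\sqrt{\frac1{\sin^4\beta}+\frac{\kappa^2\tan^2\theta}{\sin^2\beta}} .
\end{equation}
Set $\omega=1$. At least one of the four doublet states has $\cos^2\theta\ge1/4$,
and I call any such state a charged Higgs boson. For $\tan\beta\ge2$ the last
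expression is then below $1.26\,v/v_1$. For $M_{\min}\ge500$ GeV one has $J<0.073$.
With $v/v_1\le65$, the conditions $\A\le\A_0$ and $\A_{II}\ge f$ give
\begin{equation}
f(m_{H^\pm})\le f(670\GeV)+2.6\times10^{-3}\sqrt z,\qquad
z=\frac{\overline M}{1\,{\rm TeV}}\;\frac{\Sigma}{0.1\,{\rm eV}} .
\label{num}
\end{equation}
Table~\ref{tablim} lists the resulting limits.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$z\le$&1&10&100&1000&3000\\ \hline
$m_{H^\pm}$ (GeV) $>$&645&600&490&300&200
\end{tabular}
\caption{Limits on the charged Higgs mass for heavy squarks, from
Eq.~(\ref{num}) and Table~\ref{tabf}.}
\label{tablim}
\end{table}

\subsection{Discussion}

Equation~(\ref{main}) refers to one contribution to the neutrino mass. The others
are the tree-level term and the loops involving Yukawa couplings. Cosmology
limits the sum of the physical masses to about 0.1 eV \cite{Planck}. Unless the
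other terms cancel the gaugino loop, $\Sigma$ obeys the same limit. The relaxation
is then at most 25 GeV for $\overline M\le1$ TeV, and at most 70 GeV for
$\overline M\le10$ TeV. A 200 GeV Higgs boson needs $z>3000$. This means either
$\overline M>3\times10^6$ GeV or, for $\overline M\le1$ TeV, a loop mass more than
3000 times the physical one.

The inequality cannot be improved much. At point I, with $\omega=1$ and $J<0.073$,
it gives $\overline M\Sigma>0.016\GeV^2$. For $\delta\lambda=0$ an upper limit
follows from Eqs.~(\ref{mnu}) and (\ref{SM}), by replacing $K(s)$ with $K(0)$ and
the denominator with one:
\begin{equation}
\overline M\Sigma\le\frac{M_Z^4\sin^22\beta}{16\pi^2v^2}\,
\frac{\M_{nH}^2}{(\lambda_2-\lambda_1)^2}
\left[\frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}
\ln\frac{\lambda_2}{\lambda_1}-2\right]\simeq0.062\GeV^2 .
\end{equation}
Here $\lambda_1\simeq(183\GeV)^2$ and $\lambda_2\simeq(796\GeV)^2$ are the physical
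eigenvalues of $\M$, and $|\M_{nH}|=(m_2^2-m_1^2)\sin\theta\cos\theta$. The two
limits differ by less than a factor of four, so the constant in Eq.~(\ref{main})
cannot be halved. For $\overline M=1$ TeV this point has a neutrino of 16--62 keV,
although its tree-level mass is zero. A cut on the tree-level mass is therefore
not enough to constrain the mixing.

The proviso about cancellations cannot be dropped. Consider the one-generation
model with heavy squarks. At $v'=0$ no charged loop contributes to the neutrino
mass: the only positive left-handed fermion with a Yukawa coupling to $\nu_\tau$
is $\tau^c$, and its mass partner has none. To leading order,
\begin{equation}
m_{\nu_\tau}=\Sigma-\frac{M_Z^2\,v'^2}{v^2\,\overline M}.
\end{equation}
The two terms have opposite signs, so a real $v'$ always cancels the loop. At
point I it lies between 0.3 and 0.7 GeV. This leaves Eq.~(\ref{two}) unchanged and
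shifts Eq.~(\ref{real}) only at order $v'/v_d$. A light Higgs boson with a light
neutrino is thus possible, but $v'^2$ must be adjusted to relative precision
$|m_{\nu_\tau}|/\Sigma$.

Equation~(\ref{main}) also covers light squarks, the other regime of
Refs.~\cite{DTV,Talk}. At $v'=0$ the charged leptons do not mix with the
charginos, and have no vertex with $s_L$ and an up-type squark. The higgsino
couples to $b_R$ with strength $h_b\cos\xi=\sqrt2m_b/v_d$. The chargino penguin is
therefore that of the MSSM with parameters $\mu'$ and $\tan\beta$. It drops out of
the difference between the two models, which is again bounded by
Eq.~(\ref{main}).

The derivation uses real parameters and gaugino masses of equal sign. Otherwise
the integrand of the neutrino loop need not be positive. I have not imposed
collider or other flavour data on points I and II, which serve only to show what
$b\to s\gamma$ permits. Further constraints, such as the bottom--sbottom
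contribution to the neutrino mass at finite squark mass, can only strengthen the
limits of Table~\ref{tablim}.

\section{Conclusions}

The reduction of about 100 GeV found in Refs.~\cite{DTV,Talk} is not the largest
that BRpV allows. If only $b\to s\gamma$ and the tree-level neutrino mass are
imposed, no limit on the charged Higgs mass survives above $M_W$, even with
decoupled squarks.

The radiative neutrino mass changes this. Equation~(\ref{main}) bounds the change
in the amplitude by $\sqrt{\overline M\Sigma}$, for three generations and
arbitrary Higgs--slepton mixing. With heavy squarks, TeV gauginos and no
cancellation in the neutrino mass, the current 670 GeV limit can fall by at most
25 GeV. Table~\ref{tablim} gives the gaugino mass, or the degree of cancellation,
that a lighter charged Higgs boson would require.

\end{document}
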